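# Rigidity of black hole shadows in fourth-order conformal Weyl gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two rotating black holes of conformal Weyl gravity cast the same shadow, for off-axis observers of unknown position and velocity. Under mild conditions on the horizons, any arc of the shadow edge, or just 129 of its points, fixes the radial metric function and the observer's location up to scale. For reflection-symmetric black holes this fixes the dimensionless spin, charge and cosmological parameter. In particular, a nonzero conformal gravity correction is never reproduced exactly by a Kerr black hole. The theorem also covers the Kerr–Newman–NUT–(anti-)de Sitter metrics, and settles the question of discrete shadow degeneracies left open by Mars, Paganini and Oancea. Finally, we prove that the correction to the shadow profile of a neutral Sagittarius A* is below $2\times10^{-21}$ for spins up to $0.998$.

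## I. Introduction

The Event Horizon Telescope images of M87* and Sagittarius A* (Sgr A*) [1] have turned black hole shadows into a test of general relativity (GR). Such a test raises an inverse problem. The mass, spin, distance and inclination must be fitted, and the observer's motion distorts the sky by aberration. A change in the theory of gravity might be compensated exactly by a change in these quantities.

Shadows in conformal gravity (CG) have so far been studied by direct computation. Mureika and Varieschi [2] treated the neutral rotating solution and estimated a departure from Kerr of order $10^{-15}$ for Sgr A*. Charge was included by Meng, Kuang and Tang [3], and plasma by Guan *et al.* [4]. These works compare shadows for chosen parameters and observers.

More is known about the inverse problem in GR. Mars, Paganini and Oancea [5] called two shadows *degenerate* if a conformal map of the sky takes one to the other. They excluded continuous degeneracies for Kerr–Newman black holes seen off the axis, and found one when NUT charge is present. They left open both discrete degeneracies and the cosmological constant. Hioki and Miyamoto [6] compared Kerr–Newman shadows in a fixed frame, at equal values of the curve parameter. Recently Hioki [7] proved that an arc of a Kerr shadow determines spin and inclination, for an observer at infinity with known screen scale and unknown rigid motion of the screen. Polynomial equations for the shadow edge were given by Gralla and Lupsasca [8] for Kerr, and by Wong and Mummery [9] for the Plebański–Demiański family.

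In this paper we classify the degeneracies, continuous and discrete, in CG and GR together. The observer may be at any finite distance and have any velocity. We take the notion of degeneracy from [5], and the use of irreducibility to pass from an arc to a whole curve from [7]. The new steps are an identity for the gradient of Carter's constant, a positivity argument that excludes a second solution, and a group-theoretic removal of the unknown frame.

Section II recalls the theory. In Section III we describe the rotating solutions and prove the classification. Section IV applies it to particular black holes and bounds the effect for Sgr A*. Section V contains our conclusions.

## II. Conformal gravity in brief

The gravitational action of CG is proportional to $\int d^4x\sqrt{-g}\,C_{\lambda\mu\nu\kappa}C^{\lambda\mu\nu\kappa}$. It is invariant under $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$, as is the Maxwell action. Light rays and angles are also invariant, so shadows do not depend on $\Omega$.

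The static vacuum solution [10] has

$$-g_{tt}=g^{rr}=1-3\beta\gamma-\frac{\beta(2-3\beta\gamma)}{r}+\gamma r-\kappa r^2 .$$

Here $\beta$ is a mass parameter, while $\gamma$ and $\kappa$ matter on galactic and cosmological scales. The largest estimates quoted in [2] are

$$\gamma=1.94\times10^{-28}\,{\rm cm}^{-1},\qquad \kappa=6.42\times10^{-48}\,{\rm cm}^{-2}. \tag{1}$$

These constants enter the rotating metric of [2] only through

$$M=\beta\Big(1-\frac32\beta\gamma\Big),\qquad k=\kappa+\frac{\gamma^2(1-\beta\gamma)}{(2-3\beta\gamma)^2}. \tag{2}$$

## III. Rotating black holes and their shadows

### A. The metrics

With $\Sigma=r^2+p^2$, consider

$$ds^2=-\frac{\Delta}{\Sigma}(d\tau+p^2d\sigma)^2+\frac{P}{\Sigma}(d\tau-r^2d\sigma)^2+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{dp^2}{P}\Big), \tag{3}$$

$$\Delta=d_0+d_1r+d_2r^2+d_3r^3+d_4r^4,\qquad P=d_0-e^2+n_1p-d_2p^2+n_3p^3+d_4p^4 .$$

We allow two families.

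- **CG:** $e=0$. This is the Mannheim–Kazanas solution [11], in the form given by Liu and Lü [12]. Its squared charge is $q^2=3(n_1n_3-d_1d_3)$.
- **GR:** $d_3=n_3=0$. This is the Kerr–Newman–NUT–(anti-)de Sitter solution [13], with charge $e$ and cosmological constant $-3d_4$.

The reflection-symmetric black holes of both theories, normalized to $d_2=1$, are

$$\Delta=r^2-2Mr+a^2+e^2+\frac{q^2r^3}{6M}-kr^4,\qquad P=a^2-p^2-kp^4,\qquad eq=0. \tag{4}$$

The metric of [2] is the case $e=q=0$, with $p=a\cos\theta$, $\tau=t-a\phi$ and $\sigma=\phi/a$.

A *configuration* is a metric of either family together with an observer position $(r_o,p_o)$. A subscript $o$ denotes evaluation there. We call the configuration *admissible* if $d_1<0$, $r_o>0$, $\Delta_o>0$, $P_o>0$, and one of the following holds.

- **(H1)** $\Delta$ has at least two simple zeros in $(0,r_o)$. If $d_3\ne0$, it has at most one zero in each of $(r_o,\infty)$ and $(-\infty,-r_o)$.
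- **(H2)** $\Delta$ is quadratic, with $d_2>0$ and a zero in $(0,r_o)$.

Thus the mass is positive, and the observer is off the axis and outside the horizon. The two zeros in (H1) are the inner and outer horizons. The second sentence of (H1) is automatic for $d_4\le0$, by counting zeros, and this includes the physical case $k\geq 0$. Condition (H2) covers all Kerr–Newman–NUT black holes, including extremal ones.

### B. The shadow edge and the main theorem

Let a photon have momentum $\pi_\mu$, with $E=-\pi_\tau$ and $L=-\pi_\sigma$. In the orthonormal frame displayed in (3), the Carter frame, its components are, up to signs and a common factor,

$$u_0=\frac{Er_o^2+L}{\sqrt{\Delta_o}},\quad u_1=\frac{L-Ep_o^2}{\sqrt{P_o}},\quad u_2=\sqrt{P_o}\,\pi_p,\quad u_3=\sqrt{\Delta_o}\,\pi_r .$$

The null condition separates, with Carter constant and radial potential

$$K=u_0^2-u_3^2=u_1^2+u_2^2,\qquad \Sigma^2\dot r^2=R(r)=(Er^2+L)^2-K\Delta(r). \tag{5}$$

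As in [5, 14], the *shadow edge* $\mathcal E$ consists of the directions whose rays, traced backward, approach a constant radius $x$ within the interval around $r_o$ where $\Delta>0$. Such a ray has $R(x)=R'(x)=0$. It also has $K>0$, since $K=0$ gives $R=E^2(r^2+p_o^2)^2>0$. Defining $\lambda$ by $Ex^2+L=4\lambda x\Delta(x)$, we obtain the usual parametrization [14] in homogeneous form:

$$E=\lambda\,\Delta'(x),\qquad L=\lambda\,[4x\Delta(x)-x^2\Delta'(x)],\qquad K=16\lambda^2x^2\Delta(x). \tag{6}$$

Any other observer at the same event sees the image of $\mathcal E$ under an orthochronous Lorentz transformation. These transformations, reflections included, form the conformal group of the sky. We mark a second configuration with a tilde.

**Theorem.** *Consider two admissible configurations, each from either family. Suppose that an orthochronous Lorentz transformation $T$ maps at least 129 points of $\mathcal E$ into $\tilde{\mathcal E}$. Then there are constants $\ell,\omega>0$ such that*

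$$\tilde r_o=\ell r_o,\qquad |\tilde p_o|=\ell|p_o|,\qquad \tilde P_o=\omega P_o,\qquad \tilde\Delta(\ell r)=\omega\Delta(r)\ \text{ for all } r. \tag{7}$$

*Moreover, $T$ belongs to a finite group determined by the configuration. Conversely, (7) implies $\mathcal E=\tilde{\mathcal E}$ in the Carter frames.*

The converse follows from (5): under (7), equal directions have radial potentials that agree after rescaling $r$ and multiplying by a positive constant.

For the direct statement, we use these scalings to set $r_o=\Delta_o=1$ in both configurations, and write $c=p_o^2\ge0$. We must prove that $(\Delta,c,P_o)=(\tilde\Delta,\tilde c,\tilde P_o)$. Define the polynomials

$$\begin{aligned}
E_x&=d_1+2d_2x+3d_3x^2+4d_4x^3, & A&=16x^2\Delta-(L_x-cE_x)^2/P_o,\\
L_x&=4d_0x+3d_1x^2+2d_2x^3+d_3x^4, & B&=(E_x+L_x)^2-16x^2\Delta ,
\end{aligned}$$

where the subscript $x$ is only a label. Then every point of $\mathcal E$ has the form

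$$u=\lambda\Big(E_x+L_x,\ \frac{L_x-cE_x}{\sqrt{P_o}},\ \pm\sqrt A,\ \pm\sqrt B\Big). \tag{8}$$

Let $C\subset\mathbb{CP}^3$ be the algebraic curve obtained by allowing complex $x$ in (8) and taking the closure. It is invariant under the group $V\cong\mathbb Z_2\times\mathbb Z_2$ generated by the reflections $u_2\to-u_2$ and $u_3\to-u_3$.

We shall need the instability of exterior spherical photon orbits. This is known (compare [9]), but the proof is short.

**Lemma 1.** *Let $d_3=0$, $d_1<0$, $\Delta(x)>0$, and $\Delta(r_1)=0$ for some $0<r_1<x$. For the constants (6) with real $\lambda\neq0$, we have $R=(r-x)^2Q(r)$ with $Q(x)>0$.*

*Proof.* Since $R$ has no cubic term, $Q=Q_2(r^2+2xr)+Q_0$. The linear term of $R$ gives $2x(Q_2x^2-Q_0)=-Kd_1>0$. Also $Q(r_1)\ge0$, because $R(r_1)$ is a square. If $Q(x)\le0$, then $Q_2\le0$. Hence $Q_0<0$ and $Q(r_1)<0$, a contradiction. ∎

Since $\lambda^2B=R(1)$, continuity gives

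$$B(x)\ge0\quad\text{for real $x$ near 1, when } d_3=0. \tag{9}$$

### C. The edge as an algebraic curve

**Lemma 2.** *For an admissible configuration whose edge has more than 32 points, none of $A$, $B$, $AB$ is a square in $\mathbb C[x]$. Hence $C$ is irreducible.*

*Proof.* There is a real $x$ with $A<0<B$. Under (H1) take $x>0$ with $\Delta(x)<0$, and under (H2) take $x$ large. So $A$ and $B$ are nonzero, of degree at most 8, and at most 32 points of $\mathcal E$ have $u_2u_3=0$. Therefore $A>0$ and $B>0$ at some other real $x$. Thus $A$ and $AB$ change sign and are not squares.

Suppose that $B$ is a square. Then $F_\pm=(E_x+L_x\pm\sqrt B)/4$ are polynomials of degree at most 4, with $F_+F_-=x^2\Delta$ and $F_\pm(1)=1$. Put

$$x=\frac{1-\zeta}{1+\zeta},\qquad H=(1+\zeta)^4\Delta,\qquad f_\pm=(1+\zeta)^4F_\pm .$$

These polynomials in $\zeta$ equal 1 at $\zeta=0$. From $E_x+L_x=(1-x^2)\Delta'+4x\Delta$ we get

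$$f_+f_-=(1-\zeta^2)^2H,\qquad f_++f_-=2H-\zeta H'. \tag{10}$$

Under (H1), $H$ has two simple zeros in $(0,1)$. Under (H2), it has a zero of order exactly two at $\zeta=-1$. We show that (10) allows neither.

The $f_\pm$ do not both vanish at $\zeta=1$, since $E_x+L_x=d_1\neq0$ at $x=0$. So we may assume $f_+=(1-\zeta)^2g$ with $\deg g\le2$. There are three cases.

*(i) $g=(1+\zeta)^2$.* Then $f_-=H$ and $(H/\zeta)'=-(1-\zeta^2)^2/\zeta^2$. So $H$ has at most one zero in $(0,1)$, and a zero at $-1$ would have order three.

*(ii) $g(-1)\ne0$.* Then $f_-=(1+\zeta)^2h$ and $H=gh$, with $\deg h\le2$. Let $g_2,h_2$ be the quadratic coefficients. The second equation of (10) becomes

$$g\,(1+\alpha_2\zeta)=h\,(1+\alpha_1\zeta),\qquad \alpha_1=\tfrac12(1+g_2),\quad \alpha_2=-\tfrac12(1+h_2).$$

If $\alpha_1=\alpha_2$, then $H=g^2$. Otherwise $g=(1+s\zeta)(1+\alpha_1\zeta)$ and $h=(1+s\zeta)(1+\alpha_2\zeta)$ for some $s$. The definitions of $\alpha_1,\alpha_2$ then give $-1/\alpha_1=s-2$ and $-1/\alpha_2=s+2$. In either event, two distinct simple zeros of $H$ must differ by 4. Every multiple zero of $H$ is a zero of $g$, so it is not $-1$.

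*(iii) $g=(1+\zeta)(1+s\zeta)$ with $s\ne1$.* Then $f_-=(1+\zeta)h$ and $H=(1+s\zeta)h$, with $\deg h\le3$. Equation (10) becomes

$$(1+s\zeta)\big[(1-\zeta)^2(1+\zeta)+\zeta h'\big]=[1+(s-1)\zeta]\,h .$$

Hence $h=(1+s\zeta)v$ with $\deg v\le2$. (For $s=0$, compare the terms in $\zeta^4$.) Substituting,

$$(1-\zeta)^2(1+\zeta)+\zeta(1+s\zeta)v'=(1-\zeta)v .$$

We have $s\ne-1$ because $f_-(1)\ne0$, so $v'(1)=0$. Any zeros of $v$ are therefore symmetric about $\zeta=1$. Thus $H=(1+s\zeta)^2v$ has neither two simple zeros in $(0,1)$ nor a double zero at $-1$.

It follows that $\mathbb C(x,\sqrt A,\sqrt B)$ has degree four over $\mathbb C(x)$. So the four branches in (8) form one irreducible curve. ∎

The orbit radius $x$ is not observed, but it can be recovered from the curve. Differentiating (6) gives the identity

$$dK=8\lambda x^3\,dE+8\lambda x\,dL. \tag{11}$$

The ratio $L_x/E_x$ is not constant, so $u_0,u_1$ are local coordinates at a general point of the cone over $C$. Define spaces $W,U_2,U_3$ of functions of $x$ by

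$$\lambda W={\rm span}\{u_0,u_1\},\qquad \lambda U_j={\rm span}\Big\{\frac{\partial (u_j^2)}{\partial u_0},\frac{\partial (u_j^2)}{\partial u_1}\Big\}.$$

We may equally differentiate with respect to $E$ and $L$. Applying (11) to $u_2^2=K-(L-cE)^2/P_o$ and $u_3^2=(E+L)^2-K$, we find

$$\begin{aligned}
W&={\rm span}\{E_x,\ L_x\},\\
U_2&={\rm span}\{x(x^2+c),\ L_x-cE_x-4P_ox\},\\
U_3&={\rm span}\{x(1-x^2),\ (1-x)^3(d_1-d_3x)\},\\
S:=W+U_3&={\rm span}\{x,\ x^3,\ d_1+3d_3x^2,\ 3d_1x^2+d_3x^4\}.
\end{aligned} \tag{12}$$

The second generator of $U_3$ is $E_x+L_x-4x$, reduced modulo $x(1-x^2)$ using $\sum d_i=1$.

Derivatives of rational functions on the cone are again rational. So $\lambda x$, $\lambda x^3$ and $\lambda(d_1+3d_3x^2)$ are rational functions of $u$ with real coefficients. Their ratios give $x^2$, then $x$, and then $\lambda$. The function field of $C$ is therefore $\mathbb C(x,\sqrt A,\sqrt B)$, and its $V$-invariant subfield is $\mathbb C(x)$.

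The spaces (12) also determine the data, in two steps.

- **$W$ and $S$ determine $\Delta$.** The space $S$ gives $d_3/d_1$. An element of $W$ is fixed by its coefficients of $1$ and $x^2$, which are $(d_1,3d_3)$ for $E_x$ and $(0,3d_1)$ for $L_x$. So $E_x,L_x$ are known up to a common factor. Then $4x\Delta=x^2E_x+L_x$ gives $\Delta$ up to a factor, which is fixed by $\Delta(1)=1$. This uses only $d_1\neq0$.
- **$U_2$ then determines $c$ and $P_o$.** Its odd elements are the multiples of $x(x^2+c)$, which gives $c$. Since $x\notin U_2$, the second generator gives $P_o$.

### D. Aligned frames

We first treat transformations that respect the two reflections.

**Lemma 3.** *For two configurations as in Lemma 2, suppose that $TC=\tilde C$ and $TVT^{-1}=V$. Then $(\Delta,c,P_o)=(\tilde\Delta,\tilde c,\tilde P_o)$ and $T\in V$.*

*Proof.* The map $T$ permutes the two reflections. So it acts linearly on $(u_0,u_1)$, and either fixes or exchanges $u_2^2$ and $u_3^2$. It identifies the invariant fields $\mathbb C(\tilde x)$ and $\mathbb C(x)$. Hence $\tilde x=\mu(x)$ for a real Möbius map $\mu$, and $\tilde\lambda/\lambda$ is a real rational function of $x$. By the chain rule, the map $f\mapsto(\tilde\lambda/\lambda)\,f\circ\mu$ takes $\tilde W$ to $W$, and takes $\tilde U_2,\tilde U_3$ to $U_2,U_3$ in some order. It takes $\tilde S$ to $S$, since also $S=W+U_2$.

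The polynomials in $S$ have no common zero. Their maximal degree is $n=3$ if $d_3=0$, and $n=4$ otherwise. The same holds for $\tilde S$. Therefore $\tilde\lambda/\lambda$ is a constant times the $\tilde n$-th power of the denominator of $\mu$, and $n=\tilde n$. So the spaces (12) transform as spaces of binary forms of degree $n$. In particular, their common zeros on $\mathbb{CP}^1$ correspond, with multiplicity.

*Step 1: there is no exchange.* The space $\tilde U_3$ has a simple common zero at $\tilde x=1$. An exchange would give $U_2$ a real simple common zero. By (12), this can only be $x=0$, with $c=0$. Then $P_o=d_0-e^2$, and $U_2$ is spanned by $x^3$ and $4e^2x+3d_1x^2+\cdots$. The zero is simple only if $e\neq0$, which forces $d_3=0$ and hence $\tilde d_3=0$. Now

$$A=-\frac{16e^2(P_o+e^2)}{P_o}\,x^2+O(x^3)$$

is negative for small real $x\ne0$. But an exchange gives $A=(\tilde\lambda/\lambda)^2\,\tilde B\circ\mu$ with $\mu(0)=1$. This contradicts (9).

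*Step 2: $\mu$ is the identity when $n=3$.* Put $x=(\xi-1)/(\xi+3)$, and represent a cubic $f$ by $(\xi+3)^3f$. Then $U_3={\rm span}\{1,\xi^2\}$, and likewise for $\tilde U_3$. The common zero $\xi=\infty$ is preserved, so $\mu$ is affine in $\xi$. The absence of a linear term then gives $\tilde\xi=\xi/s$ with $s$ real. From the first generators of $U_2$ and $\tilde U_2$, the space $U_2$ contains both

$$f=(\xi-1)\big[(\xi-1)^2+c(\xi+3)^2\big],\qquad \tilde f=(\xi-s)\big[(\xi-s)^2+\tilde c(\xi+3s)^2\big].$$

Binary cubics with coefficients $f_i,g_i$ carry the classical alternating form

$$\langle f,g\rangle=f_0g_3-f_3g_0-\tfrac13(f_1g_2-f_2g_1).$$

A linear substitution multiplies it by the cube of the determinant. This form vanishes on $U_2$. Indeed, in the variable $x$ we have $\langle x^3+cx,g\rangle=-g_0-cg_2/3$, and the second generator has $g_0=-cd_1$ and $g_2=3d_1$. Hence $\langle f,\tilde f\rangle=0$.

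On the other hand, $f=(1+c)\xi^3+(5c-3)\xi^2+3(1+c)\xi-(1+9c)$. Expanding $\tilde f$ in the same way gives

$$\langle f,\tilde f\rangle=(s-1)\Big[(s-1)^2+c\,(s+3)^2+\tilde c\,(3s+1)^2+c\tilde c\,(9s^2+14s+9)\Big]. \tag{13}$$

The quadratic $9s^2+14s+9$ is positive, and $c,\tilde c\ge0$. So (13) vanishes only at $s=1$.

*Step 3: $\mu$ is the identity when $n=4$.* Put $x=(\eta-1)/(\eta+1)$, and represent a quartic $f$ by $(\eta+1)^4f$. Then

$$U_3={\rm span}\{\eta^3-\eta,\ (d_1-d_3)\eta+d_1+d_3\}.$$

Its common zeros are $\eta=\infty$ and, exactly when $d_1+d_3=0$, also $\eta=0$. So this equality holds in both configurations or in neither.

Suppose $d_1+d_3\ne0$. Then $\mu$ is affine in $\eta$, and the absence of $\eta^2$ terms gives $\tilde\eta=s\eta$. It follows that $(s^3-s)\eta\in U_3$. Since $\eta\notin U_3$, we have $s=\pm1$.

Suppose $d_1+d_3=0$. Then $\mu$ preserves the pair $\eta=0,\infty$. By (12), the only fourth powers in $S$ are multiples of $(x\pm i)^4$. So $\mu$ also preserves the pair $\eta=\pm i$, and $\tilde\eta=\pm\eta$ or $\pm1/\eta$.

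In both cases $\mu(x)$ is one of $\pm x$, $\pm1/x$. The substitutions $-x$ and $\pm1/x$ turn the pair $(W,S)$ of $\Delta$ into that of $\Delta(-x)$ and $x^4\Delta(\pm1/x)$, respectively. Recall that this pair determines the quartic up to a factor.

If $\mu=\pm1/x$, then $\tilde\Delta\propto x^4\Delta(\pm1/x)$. By (H1) for $\Delta$, this has at most one zero in $(0,1)$, which contradicts (H1) for $\tilde\Delta$. The case $\mu=-x$ arises only for $d_1+d_3=0$, when $\Delta(-1)=1$. Then $\tilde\Delta(x)=\Delta(-x)$ has $\tilde d_1>0$, again a contradiction.

*Step 4.* We now have $\tilde x=x$, and $\tilde\lambda/\lambda$ is constant. So the spaces (12) agree, and the data agree by Section III C. Then $T$ multiplies $(u_0,u_1)$ by that constant, which must be 1 for an orthochronous Lorentz transformation. Since $T$ also fixes $u_2^2$ and $u_3^2$, it lies in $V$. ∎

### E. Arbitrary frames

We can now complete the proof of the theorem.

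The curve $C$ lies on the null quadric $\mathbb{CP}^1\times\mathbb{CP}^1$. Its degree is at most 16, because the product of a linear form over the four branches of (8) has degree at most 16 in $x$. A reflection exchanges the two rulings and preserves $C$, so $C$ has bidegree $(m,m)$ with $m\le8$. Two distinct irreducible curves of this kind meet in at most $2\cdot8\cdot8=128$ points. Hence $TC=\tilde C$.

Let $G$ be the group of orthochronous Lorentz transformations that preserve $C$. We claim that $G$ is finite. It is defined by algebraic conditions, so it has finitely many components. If it were infinite, it would contain a one-parameter subgroup. On the sky, such a subgroup fixes at most two points, and its other orbits are circular arcs or loxodromes. So $C$ would contain a circular arc or a loxodrome. Either of these meets some circle infinitely often, and the irreducible curve $C$ would then lie in a plane. This is impossible, because $E_x,L_x$ are linearly independent over $\mathbb C$, and $1,\sqrt A,\sqrt B$ are linearly independent over $\mathbb C(x)$.

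Lemma 3, applied to two copies of one configuration, shows that $V$ is its own normalizer in $G$. A proper subgroup of a finite 2-group is never its own normalizer in that group. Hence $V$ is a Sylow 2-subgroup of $G$.

Since $V$ preserves $\tilde C=TC$, the group $T^{-1}VT$ also lies in $G$. It has order four, so it is a Sylow 2-subgroup as well. By Sylow's theorem, $T^{-1}VT=gVg^{-1}$ for some $g\in G$. Then $Tg$ normalizes $V$ and maps $C$ to $\tilde C$. Lemma 3 gives (7), and it gives $Tg\in V$, so that $T\in G$. ∎

## IV. Specific cases

### A. Conformal gravity compared with general relativity

For two admissible configurations of the form (4), the normalization $d_2=1$ forces $\omega=\ell^2$ in (7). Comparing the other coefficients of $\Delta$, and then $P_o$, we find that any arc of the edge determines

$$\frac{a^2}{M^2},\qquad kM^2,\qquad q^2,\qquad \frac{e^2}{M^2},\qquad \frac{r_o}{M},\qquad \frac{|p_o|}{M}, \tag{14}$$

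whatever the observer's velocity. Among admissible configurations, (7) also has the following consequences.

- A CG black hole with $d_3\ne0$, such as (4) with $q\ne0$, shares no arc of its edge with any black hole of the GR family.
- The neutral black hole of [2], with $k\neq0$, shares no arc with any Kerr–Newman–NUT black hole, and in particular with no Kerr black hole.

The neutral metric is itself a Kerr–(anti-)de Sitter metric with cosmological constant $3k$, as is known [11, 12]. By (14), its shadow determines the combination $kM^2$ of the constants in (2), but it cannot separate $\gamma$ from $\kappa$.

The off-axis hypothesis is necessary. On a regular axis, or without rotation, the edge is a circle, and all circles are related by aberration [5].

### B. Kerr–Newman–NUT black holes

Here $\Delta=r^2-2Mr+a^2+e^2-l^2$, $p=l+a\cos\theta$ and $P=a^2\sin^2\theta$, where $l$ is the NUT charge. By the theorem, two shadows with $M>0$ and $a\sin\theta_o\ne0$ are degenerate if and only if they have the same values of

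$$\frac{r_o}{M},\qquad \frac{a^2+e^2-l^2}{M^2},\qquad \frac{(l+a\cos\theta_o)^2}{M^2},\qquad \frac{a^2\sin^2\theta_o}{M^2}.$$

These are four conditions on five dimensionless parameters, which accounts for the continuous degeneracy found in [5]. For $l=0$, the only degeneracies are the overall scale, the signs of $a$ and $e$, and the reflection $\theta_o\to\pi-\theta_o$. This answers the question on discrete degeneracies raised in [5].

### C. Sagittarius A*

We finally bound the size of the CG correction. Take (4) with $e=q=0$ and $k>0$, and an admissible observer at $r_o\ge4M$. We compare it with the Kerr metric of mass $M$ and spin $a_0$, where $a_0^2=a^2-kp_o^4$, seen from the same $(r_o,p_o)$. The two configurations have the same $P_o$, and their radial functions satisfy $\Delta_k=\Delta_0-k(r^4-p_o^4)$. Put $\epsilon=(1-a_0^2/M^2)^{1/2}$, and assume $27kM^2<\epsilon^2$. In both metrics the exterior is then the set where $r>M$ and $\Delta>0$.

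Define angles on the Carter observer's sky by $\sin\vartheta=\sqrt K/u_0$ and $\cos\psi=u_1/\sqrt K$. We describe the edge by its profile $b(\psi)=\Sigma_o\sin\vartheta/\sqrt{\Delta_o}$. This removes a distance factor that does not depend on $\psi$. Then

$$\frac{Er^2+L}{\sqrt K}=\frac{r^2+p_o^2}{b}+\sqrt{P_o}\cos\psi\,\frac{r_o^2-r^2}{\Sigma_o}.$$

On the edge, this linear function of $r^2$ is tangent to $\sqrt\Delta$. By Lemma 1, $\sqrt\Delta$ is a strictly concave function of $r^2$ throughout the exterior, so it lies below its tangent. Therefore

$$\frac1{b(\psi)}=\max_r F(r),\qquad F(r)=\frac{\sqrt{\Delta(r)}-\sqrt{P_o}\cos\psi\,(r_o^2-r^2)/\Sigma_o}{r^2+p_o^2}, \tag{15}$$

where the maximum is taken over the exterior. Since $\Delta_k\le\Delta_0$ there, we have $b_k\ge b_0$.

Let $x$ be the maximizing radius for Kerr. Spherical photon orbits of Kerr obey $4M\Delta_0(x)\ge x(x-M)^2$ [15]. Using $(x-M)^2=\Delta_0+M^2\epsilon^2$ and $x^3(4M-x)\le27M^4$, we obtain

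$$\Delta_0(x)\ge\frac{xM^2\epsilon^2}{4M-x}\ge\frac{\epsilon^2x^4}{27M^2}.$$

In particular $\Delta_k(x)>0$, so $x$ is a valid trial radius in (15) for the CG metric. This gives

$$\frac1{b_0}-\frac1{b_k}\le\frac{\sqrt{\Delta_0(x)}-\sqrt{\Delta_k(x)}}{x^2+p_o^2}\le\frac{kx^2}{\sqrt{\Delta_0(x)}}\le\frac{\sqrt{27}\,kM}{\epsilon}.$$

The trial radius $r=4M$ gives $1/b_0\ge(\sqrt{8M^2+a_0^2}-a_0)/(17M^2)\ge2/(17M)$. Hence, for every $\psi$,

$$0\le1-\frac{b_0(\psi)}{b_k(\psi)}\le\frac{45\,kM^2}{\epsilon}. \tag{16}$$

For Sgr A* we use $M=6.36\times10^{11}$ cm, as in [2], and the values (1). Then $kM^2\simeq2.6\times10^{-24}$, and (16) is below $2\times10^{-21}$ for $a_0\le0.998M$. The larger figure of $10^{-15}$ in [2] is of the size produced by the factor $1-\frac32\beta\gamma$ in (2). That factor only relabels the mass, and it drops out when the two black holes are compared at equal $M$.

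## V. Conclusion

We have classified the shadow degeneracies of admissible rotating black holes in conformal gravity and in the Kerr–Newman–NUT–(anti-)de Sitter family. Two observers can see a common arc only when the scaling relations (7) hold. An exactly known arc therefore distinguishes a CG correction from any change of Kerr parameters, observer position or observer velocity.

The observer's frame is determined only up to the finite group $G$; we have not shown that $G$ always reduces to $V$. The theorem also concerns exact data, and gives no stability estimate for noisy images. For a neutral Sgr A*, the bound (16) shows that the correction to the profile is far too small to observe. This strengthens the practical conclusion of [2] by more than five orders of magnitude.
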